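\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prb}[thm]{Problem}
\DeclareMathOperator{\df}{def}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf On the Existence of Regular Subgraphs\\[8pt]
in Regular Simple Graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Tashkinov proved the Berge--Sauer conjecture that every $4$-regular simple graph
contains a $3$-regular subgraph. He later determined the pairs $(r,k)$ for which
every $r$-regular pseudograph contains a $k$-regular subgraph.
We study the corresponding problem for simple graphs.
First, we construct a $5$-regular simple graph of order~$86$ with no $4$-regular subgraph.
This settles the remaining case of the problem for $k=r-1$.
Second, we solve the problem for every odd $r\ge10^6$:
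all $r$-regular simple graphs contain a $k$-regular subgraph, where $1\le k<r$,
if and only if $k$ is odd or $k\le r+5-2\sqrt{r+4}$.
The main tool is a bipartite graph whose substitution for the vertices of a pseudograph
removes loops and parallel edges without creating a $k$-regular subgraph.
\end{abstract}

\noindent\textbf{2020 AMS Classification:} 05C70, 05C07

\section{Introduction}

Let $G$ be a finite {\em pseudograph}, that is, a graph in which loops and parallel edges
are allowed. It is {\em simple} if it has neither.
We write $d_G(v)$ for the degree of a vertex~$v$, with loops counted twice,
and $N_G(v)$ for its set of neighbors.
For disjoint sets $S,T\subseteq V(G)$, let $e_G(S,T)$ be the number of edges
between $S$ and~$T$, and put
\[
\partial_G(S)=e_G(S,\,V(G)\setminus S).
\]
A {\em $k$-regular subgraph} of~$G$ is a nonempty subgraph whose vertices all have degree~$k$.
A spanning one is a {\em $k$-factor}.
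We call $G$ {\em $k$-free} if it has no $k$-regular subgraph.
When a bound~$r$ on the degrees is fixed, the {\em deficiency} of a vertex is
\[
\df(v)=r-d_G(v).
\]
The deficiency of a vertex set, or of~$G$, is the sum of the deficiencies of its vertices.

Our subject is the existence of $k$-regular subgraphs in $r$-regular graphs.
When both parameters are even, the answer goes back to Petersen~\cite{Pet1891}.

\begin{thm}[Petersen]\label{thm-Petersen}
If $r$ and $k$ are even and $2\le k\le r$, then every $r$-regular pseudograph has a $k$-factor.
\end{thm}

For other parities a factor need not exist, and one asks for a subgraph instead.
Berge and Sauer conjectured that no $4$-regular simple graph is $3$-free; see~\cite{BM76}.
Tashkinov~\cite{Tas82,Tas84} proved this, and showed that the analogous statement fails
from degree six on.

\begin{thm}[Tashkinov]\label{thm-Tashkinov}
Every $4$-regular simple graph contains a $3$-regular subgraph.
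For each $r\ge6$, some $r$-regular simple graph contains no $(r-1)$-regular subgraph.
\end{thm}

By an algebraic method, Alon, Friedland and Kalai~\cite{AFK84} obtained a general positive result,
which includes the following.

\begin{thm}[Alon--Friedland--Kalai]
If $q$ is a prime power and $r\ge2q-1$, then every $r$-regular simple graph
contains a $q$-regular subgraph.
\end{thm}

Further background can be found in the book~\cite{AK11} and the survey~\cite{Plu07}.
In 1988, Tashkinov~\cite{Tas88} determined the pairs $(r,k)$ for which every $r$-regular
pseudograph contains a $k$-regular subgraph; see also~\cite{BKM16}.
Simple graphs behave differently. For example, a vertex with two loops is $4$-regular
and $3$-free, in contrast with Theorem~\ref{thm-Tashkinov}.
As far as we know, the problem for simple graphs has remained open,
and so has the case $r=5$ left by Theorem~\ref{thm-Tashkinov}.

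\begin{prb}\label{prb-five}
Does every $5$-regular simple graph contain a $4$-regular subgraph?
\end{prb}

\begin{prb}\label{prb-general}
For which pairs $(r,k)$ does every $r$-regular simple graph contain a $k$-regular subgraph?
\end{prb}

In Section~\ref{sec-five} we answer Problem~\ref{prb-five} in the negative,
by an explicit graph of order~$86$.
Our second result solves Problem~\ref{prb-general} for all but finitely many pairs with $r$ odd.

\begin{thm}\label{thm-main}
Let $r$ be odd, $1\le k<r$ and $(r,k)\ne(5,4)$.
Suppose that $r\ge10^6$ or $(r-k+1)^2\le r$.
Then every $r$-regular simple graph contains a $k$-regular subgraph
if and only if $k$ is odd or
\begin{equation}\label{cond-main}
k\le r+5-2\sqrt{r+4}.
\end{equation}
\end{thm}

The new part of Theorem~\ref{thm-main} is the necessity.
It rests on the next theorem, proved in Section~\ref{sec-transfer},
which has no parity assumption.

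\begin{thm}\label{thm-transfer}
Let $r\ge5$, $1\le k<r$ and $p=r-k+1$. Suppose that
\begin{equation}\label{cond-range}
p^2\le r,\qquad\hbox{or}\qquad r\ge10^6\ \hbox{ and }\ p^2\le4r.
\end{equation}
If there is a $k$-free $r$-regular pseudograph, then there is a $k$-free $r$-regular simple graph.
\end{thm}

Theorem~\ref{thm-main} is deduced in Section~\ref{sec-main}.
The existence statements for pseudographs used there belong to the classification in~\cite{Tas88},
and we claim no novelty for them.
Since our knowledge of~\cite{Tas82,Tas88} is second-hand, we prove them in the form we need.
The only external result in our proofs is the following case of Tutte's factor
theorem~\cite{Tut52}; see also~\cite{AK11}.

\begin{thm}[Tutte]\label{thm-Tutte}
A pseudograph $H$ has a $k$-factor if and only if
\[
\eta(S,T)=k|S|+\sum_{t\in T}\bigl(d_H(t)-k\bigr)-e_H(S,T)-q(S,T)\ge0
\]
for all disjoint $S,T\subseteq V(H)$.
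Here $q(S,T)$ counts the components $C$ of $H-S-T$ for which $k|C|+e_H(C,T)$ is odd.
\end{thm}

\section{Answer to the problem in degree five}\label{sec-five}

All our constructions use two standard counting facts.

\begin{lem}\label{lem-count}
Let $F$ be a $k$-regular subgraph of a pseudograph~$G$.
\begin{itemize}
\item[(i)] If $k$ is even and $W\subseteq V(G)$, then $F$ contains an even number
of the edges leaving~$W$.
\item[(ii)] Let $B$ be a bipartite subgraph of~$G$ with sides $X$ and~$Y$,
which contains every edge of~$G$ incident with~$Y$.
Then the number of ends in~$X$ of the edges in $E(F)\setminus E(B)$ is a multiple of~$k$.
\end{itemize}
\end{lem}

\begin{proof}
The number in~(i) has the parity of $k|W\cap V(F)|$.
The number in~(ii) equals $k|X\cap V(F)|-k|Y\cap V(F)|$.
\end{proof}

\begin{thm}\label{thm-five}
There is a $5$-regular simple graph of order~$86$ with no $4$-regular subgraph.
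\end{thm}

\begin{proof}
Let $A$ be obtained from a triangle $a_1a_2a_3$ by adding $a_4,\ldots,a_9$ in turn,
each joined to three earlier vertices as follows:
\[
\begin{array}{lll}
a_4\colon\ a_1,a_2,a_3;\quad & a_5\colon\ a_1,a_2,a_3;\quad & a_6\colon\ a_1,a_4,a_5;\\[3pt]
a_7\colon\ a_2,a_4,a_6; & a_8\colon\ a_3,a_6,a_7; & a_9\colon\ a_5,a_7,a_8.
\end{array}
\]
Then $d_A(a_8)=4$, $d_A(a_9)=3$, and all other degrees are~$5$.

Let $B$ be obtained from the complete bipartite graph with sides
$\{u_1,\ldots,u_5\}$ and $\{v_1,v_2,v_3\}$ by adding five vertices in the same manner:
\[
\begin{array}{lll}
v_4\colon\ u_1,u_2,u_3;\quad & v_5\colon\ u_3,u_4,u_5;\quad & v_6\colon\ u_1,u_2,u_4;\\[3pt]
u_6\colon\ v_4,v_5,v_6; & u_7\colon\ v_4,v_5,v_6.
\end{array}
\]
Then $B$ is bipartite, $d_B(u_5)=4$, $d_B(u_6)=d_B(u_7)=3$, and all other degrees are~$5$.
The two starting graphs are $4$-free, and adding a vertex of degree~$3$ preserves this property.
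So $A$ and $B$ are $4$-free.

Take $B$ and three disjoint copies $A^1,A^2,A^3$ of~$A$, and write $a_j^i$ for the copy
of~$a_j$ in~$A^i$. Form a graph~$H$ by adding three vertices $x,y,z$ with
\begin{align*}
N_H(x)&=\{u_6,\ u_7,\ a_9^1,\ a_8^3,\ a_9^3\},\\
N_H(y)&=\{u_5,\ a_8^1,\ a_8^2,\ a_9^2,\ a_9^3\},\\
N_H(z)&=\{u_6,\ u_7,\ a_9^1,\ a_9^2\}.
\end{align*}
This is a simple graph of order $13+27+3=43$, in which $z$ has degree~$4$
and every other vertex has degree~$5$.

Suppose that $H$ has a $4$-regular subgraph~$F$, and put $S=V(F)\cap\{x,y,z\}$.
Since $A$ and $B$ are $4$-free, $S$ is nonempty.
By Lemma~\ref{lem-count}, $F$ contains $0$ or~$2$ of the three edges leaving each~$A^i$,
and $0$ or~$4$ of the five edges leaving~$B$. Hence
\[
4|S|\le 4+3\cdot2,
\]
and so $|S|\le2$.

Assume that $F$ contains four edges leaving~$B$.
Each of $x$ and~$z$ meets two of the five edges leaving~$B$, so $S=\{x,z\}$.
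As $d_H(z)=4$, the edge $za_9^2$ lies in~$F$.
The other two edges leaving~$A^2$ end at~$y$.
Thus $F$ contains exactly one edge leaving~$A^2$, which is impossible.

Therefore $F$ contains no edge leaving~$B$.
Then $x$ and~$z$ each have at most three available edges, so $S=\{y\}$.
The vertex~$y$ has just one edge to each of $A^1$ and~$A^3$,
and by parity neither lies in~$F$.
This gives $d_F(y)\le2$, a contradiction. Hence $H$ is $4$-free.

Finally, take two disjoint copies of~$H$ and join the two copies of~$z$.
The result is a $5$-regular simple graph of order~$86$.
By Lemma~\ref{lem-count}(i), no $4$-regular subgraph uses the new edge,
so this graph is $4$-free.
\end{proof}

\section{From pseudographs to simple graphs}\label{sec-transfer}

We now prove Theorem~\ref{thm-transfer}.
A familiar way to remove parallel edges, due to Meredith~\cite{Mer73},
is to replace each vertex by a copy of $K_{r,r-1}$.
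That graph contains $k$-regular subgraphs, so we need a $k$-free substitute for it.
Its pieces are supplied by the following lemma, whose proof is a routine switching argument.

\begin{lem}\label{lem-chain}
Let $p,n,r$ be positive integers with $2p<r$ and $p\le n\le r-p$.
Let $a_1,\ldots,a_n,t,t',j$ be nonnegative integers such that $a_i\le r-p$ for all~$i$ and
\[
a_1+\cdots+a_n+t-t'=jr.
\]
Then there is a simple bipartite graph~$K$ with sides $X$ and~$Y$,
and distinct vertices $z_1,\ldots,z_n\in X$, with the following properties.
\begin{itemize}
\item[(i)] We have $\df(z_i)=a_i$ for all~$i$. Among the remaining vertices,
$t$ in~$X$ and $t'$ in~$Y$ have deficiency~$1$, and the others have deficiency~$0$.
\item[(ii)] There is a partition $V_0,V_1,\ldots,V_N$ of~$V(K)$, with $N\ge1$ and
$V_0=\{z_1,\ldots,z_n\}$, in which every part has at least $p$ vertices
and consecutive parts are completely joined.
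\end{itemize}
\end{lem}

\begin{proof}
Let $N$ be a large even integer.
Choose $n$ odd and $j$ even indices from $\{3,\ldots,N\}$, any two differing by at least~$3$.
Let $|V_0|=n$, let $|V_i|=p+1$ for the chosen indices, and let $|V_i|=p$ otherwise.
Join consecutive parts completely, and call the resulting graph~$K_0$.
Let $X$ and~$Y$ be the unions of the parts of even and odd index, respectively.
Then $|X|-|Y|=j$.

In~$K_0$, the vertices of~$V_0$ have degree~$p$, those of~$V_1$ have degree $n+p\le r$,
and all others have degree at most $2p+1\le r$.
Call a vertex outside $V_0\cup V_1$ {\em spare} if its degree is at most~$2p$.
For large~$N$, there are at least $t$ spare vertices in~$X$ and at least $t'+3r^2$ in~$Y$.
Put $f(z_i)=r-a_i$. Put $f(v)=r-1$ for $t$ spare vertices of~$X$ and $t'$ spare vertices of~$Y$,
and $f(v)=r$ elsewhere. Then $d_{K_0}(v)\le f(v)$ for all~$v$, and
\begin{equation}\label{eq-balance}
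\sum_{v\in X}f(v)=r|X|-jr-t'=\sum_{v\in Y}f(v).
\end{equation}

Among the simple bipartite graphs $K\supseteq K_0$ with sides $X,Y$ and $d_K\le f$,
choose one with the most edges. It remains to show that $d_K=f$.
Otherwise, by~(\ref{eq-balance}), there are $x\in X$ and $y\in Y$ with
$d_K(x)<f(x)$ and $d_K(y)<f(y)$.
By maximality, $x$ is adjacent to every $v\in Y$ with $d_K(v)<f(v)$.
In particular $xy\in E(K)$, and there are fewer than $r$ such vertices~$v$.
At least $3r^2$ vertices $v\in Y$ satisfy $d_{K_0}(v)<f(v)$, so
\[
|E(K)\setminus E(K_0)|>3r^2-r\ge2r^2.
\]
Fewer than $2r^2$ edges meet $N_K(x)\cup N_K(y)$.
Hence some edge $x'y'\in E(K)\setminus E(K_0)$ has
$x'\in X\setminus N_K(y)$ and $y'\in Y\setminus N_K(x)$.
Replacing $x'y'$ by $xy'$ and $x'y$ contradicts the choice of~$K$.
\end{proof}

Let $p=r-k+1$, and let $F$ be a $k$-regular subgraph of a graph with maximum degree at most~$r$
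that contains~$K$. A vertex with $p$ neighbors outside $V(F)$ has at most $k-1$ available edges,
so it lies outside $V(F)$ too.
Applying this to $V_1,\ldots,V_N$ in turn, and then to~$V_0$, we obtain
\begin{equation}\label{eq-spread}
|V_0\setminus V(F)|\ge p\quad\Longrightarrow\quad V(K)\cap V(F)=\emptyset.
\end{equation}

One can force the hypothesis of~(\ref{eq-spread}) by giving deficiency~$p$ to $p$ vertices of~$V_0$.
This costs a total deficiency of~$p^2$, which may exceed the deficiency~$r$
available in a substitute for one vertex.
In the next lemma we force it by divisibility instead.

\begin{lem}\label{lem-J}
Under the hypotheses on $r$ and $k$ in Theorem~\ref{thm-transfer},
there is a $k$-free simple bipartite graph~$J$ in which $r$ vertices of one side
have degree $r-1$ and all other vertices have degree~$r$.
\end{lem}

\begin{proof}
Write $s=r-k=p-1\ge1$. Define
\[
(j,L,n)=\begin{cases}
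(1,\ 2,\ p),&\hbox{if }p^2\le r,\\[3pt]
(5,\ 100,\ \lceil20\sqrt r\,\rceil),&\hbox{otherwise},
\end{cases}
\]
and put $M=L(jk-1)$ and $d=\lceil M/n\rceil$. We first check that
\begin{gather}
2p<r,\qquad p\le n\le r-p,\qquad d\le r-p,\label{ineq-a}\\[3pt]
p^2\le jr,\qquad js+1\le p+jr-p^2,\qquad L(js+1)\le r,\label{ineq-b}\\[3pt]
s(d+n-s)<L(k-1).\label{ineq-c}
\end{gather}
In the first case, (\ref{ineq-a}) and~(\ref{ineq-b}) follow from $p\ge2$ and $r\ge\max\{5,p^2\}$.
Also $M=2(r-p)\ge2p(p-1)$, whence
\[
s(d+n-s)=(p-1)(d+1)\le\frac{(p-1)(M+2p-1)}{p}<M=L(k-1).
\]
In the second case, we have
\[
p\le2\sqrt r\le\frac r{500},\qquad n\le20\sqrt r+1,\qquad d\le25\sqrt r+1.
\]
These bounds give~(\ref{ineq-a}).
They also give $5r-p^2\ge r$ and $L(js+1)<500p\le r$, which imply~(\ref{ineq-b}). Lastly,
\[
s(d+n-s)<2\sqrt r\,\bigl(45\sqrt r+2\bigr)<91r<100(r-p)=L(k-1).
\]

Apply Lemma~\ref{lem-chain} with $p$ in place of~$n$, with all $a_i=p$,
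and with $t=jr-p^2$ and $t'=0$.
In the resulting graph, the $p$ vertices of~$V_0$ have degree $k-1$.
So this graph is $k$-free by~(\ref{eq-spread}).
Let $K^1,\ldots,K^L$ be disjoint copies of it.
Each copy has deficiency~$jr$, carried by $p+jr-p^2$ vertices of its side~$X$.
By~(\ref{ineq-b}), we may choose $js+1$ of these vertices in each copy;
call them {\em terminals}.

At each vertex~$v$ of these copies we start some new edges, called {\em links}.
There are $\df(v)-1$ of them if $v$ is a terminal, and $\df(v)$ otherwise.
Each copy has
\[
jr-(js+1)=jk-1
\]
links, so there are $M$ links in all.
List them so that the links at any one vertex are consecutive,
and attach their other ends cyclically to new vertices $z_1,\ldots,z_n$.
No vertex starts more than $p\le n$ links, so no parallel edges arise.
Let $a_i$ now denote the number of links at~$z_i$. Then $a_i\le d$.

Apply Lemma~\ref{lem-chain} again, with these $n$ numbers~$a_i$,
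and with $t=0$ and $t'=r-L(js+1)$.
This is allowed by~(\ref{ineq-a}) and~(\ref{ineq-b}), since $M-t'=(Lj-1)r$.
We obtain a graph~$K'$, disjoint from the copies~$K^i$,
whose part $V_0$ is $\{z_1,\ldots,z_n\}$.
The $t'$ deficient vertices in its side~$Y$ are also called terminals.

Let $J$ consist of $K^1,\ldots,K^L$, $K'$ and the links.
It is simple and bipartite: one side is formed by the sides~$X$ of the copies~$K^i$
and the side~$Y$ of~$K'$.
This side contains all $r$ terminals.
The terminals have degree $r-1$, and all other vertices have degree~$r$.

Suppose that $F$ is a $k$-regular subgraph of~$J$.
By Lemma~\ref{lem-count}(ii), the number of links of~$K^i$ in~$F$ is a multiple of~$k$.
There are only $jk-1$ such links, so at least $k-1$ of them are not in~$F$.
Thus $F$ misses at least $L(k-1)$ links.

Assume that at most $s$ of the vertices~$z_i$ lie outside $V(F)$.
Choose a set of exactly $s$ vertices~$z_i$ containing all of these.
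It meets at most $sd$ links.
Each of the other $n-s$ vertices~$z_i$ belongs to~$F$, and so meets exactly $s$ edges not in~$F$.
Hence $F$ misses at most $sd+(n-s)s$ links, contrary to~(\ref{ineq-c}).

Therefore at least $p$ of the vertices~$z_i$ lie outside $V(F)$.
By~(\ref{eq-spread}), $F$ is disjoint from~$K'$.
So $F$ lies in the disjoint union of the $k$-free graphs $K^1,\ldots,K^L$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-transfer}]
Let $G$ be a $k$-free $r$-regular pseudograph.
Replace each vertex~$v$ by a copy~$J_v$ of the graph in Lemma~\ref{lem-J},
and attach the $r$ edge-ends at~$v$ bijectively to the $r$ vertices of degree $r-1$ in~$J_v$.
The resulting graph~$G^*$ is $r$-regular.
The edges coming from~$G$ form a matching in~$G^*$,
and a loop of~$G$ becomes an edge between two nonadjacent vertices of one copy.
So $G^*$ is simple.

Suppose that $F$ is a $k$-regular subgraph of~$G^*$,
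and let $E_0$ be the set of its edges coming from~$G$.
Since $J$ is $k$-free, $E_0$ is nonempty.
By Lemma~\ref{lem-count}(ii), the number of ends of edges of~$E_0$ in each~$J_v$
is a multiple of~$k$.
It is at most~$r$, and $r<2k$ by~(\ref{ineq-a}), so it equals $0$ or~$k$.
Thus $E_0$ is the edge set of a $k$-regular subgraph of~$G$, a contradiction.
\end{proof}

\section{The existence of $k$-regular subgraphs in odd-regular graphs}\label{sec-main}

Throughout this section, $r$ is odd.
We begin with a consequence of Theorem~\ref{thm-Tutte}, which will serve for both parities of~$k$.

\begin{lem}\label{lem-cuts}
Let $k$ be even with $2\le k<r$.
Let $H$ be a pseudograph with maximum degree at most~$r$ and no $k$-factor.
Then there are an integer $j\ge1$ and disjoint nonempty proper subsets $C_1,\ldots,C_m$ of~$V(H)$,
each with $\df(C_i)=0$ and $\partial_H(C_i)$ odd, such that
\begin{equation}\label{ineq-cuts}
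m\ge(r-k)j+2-\df(H)
\qquad\hbox{and}\qquad
\sum_{i=1}^m\bigl(\partial_H(C_i)-1\bigr)\le kj-2.
\end{equation}
\end{lem}

\begin{proof}
Choose $S$ and~$T$ with $\eta=\eta(S,T)<0$.
Put $U=V(H)\setminus(S\cup T)$, $j=|T|-|S|$ and $q=q(S,T)$.
As $k$ is even, $q$ counts the components~$C$ of~$H[U]$ with $e_H(C,T)$ odd.
We have
\begin{equation}\label{eq-eta}
\eta=-kj+2|E(H[T])|+\bigl(e_H(T,U)-q\bigr).
\end{equation}
The last term is even and nonnegative. Hence $\eta\le-2$ and $j\ge1$.
In particular, $T$ is nonempty.

Let $C_1,\ldots,C_m$ be the vertex sets of those components counted by~$q$
that have deficiency~$0$ and no edge to~$S$.
Then $\partial_H(C_i)=e_H(C_i,T)$ is odd,
and~(\ref{eq-eta}) yields the second inequality in~(\ref{ineq-cuts}).
For the first, note that
\[
q\le m+e_H(S,U)+\df(U)\qquad\hbox{and}\qquad e_H(S,T)+e_H(S,U)\le r|S|.
\]
It follows that
\[
-2\ge\eta=-kj+r|T|-\df(T)-e_H(S,T)-q\ge(r-k)j-\df(H)-m.\qedhere
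\]
\end{proof}

\begin{lem}\label{lem-odd}
If $k$ is odd and $1\le k<r$, then every $r$-regular pseudograph~$G$
contains a $k$-regular subgraph.
\end{lem}

\begin{proof}
By induction we may assume that $k=r-2$. We may also assume that $G$ is connected.
We use the following observation.
A pseudograph~$H$ with maximum degree at most~$r$ and $\df(H)\le2$ has a $2$-factor,
provided that $\partial_H(C)\ge2$ for every nonempty proper subset~$C$ of deficiency~$0$.
Indeed, otherwise Lemma~\ref{lem-cuts} gives both $m\ge j$ and $2m\le2j-2$.

If $G$ has no bridge, then it has a $2$-factor, and we delete its edges.
Otherwise fix a bridge~$e$.
Let $Q$ be a component of the pseudograph obtained by deleting all bridges.
The bridge incident with~$Q$ that is nearest to~$e$, possibly $e$ itself, is the {\em parent} of~$Q$.
The other bridges incident with~$Q$ are its {\em children}.
Take two copies of~$Q$, and for each child with end $v\in V(Q)$
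add an edge between the two copies of~$v$.

The resulting pseudograph~$H$ has deficiency~$2$, with one deficient vertex in each copy.
A nonempty set~$C$ of deficiency~$0$ therefore meets some copy in a nonempty proper subset.
Since $Q$ is connected and bridgeless, $\partial_H(C)\ge2$.
So $H$ has a $2$-factor.
This gives a set~$D_Q$ of edges and children of~$Q$ with exactly two ends at each vertex of~$Q$.

Delete all the sets~$D_Q$ from~$G$. The edge~$e$ survives; let $F$ be the component containing it.
If $v\in V(F)\cap V(Q)$, then the parent of~$Q$ survives,
so the only deleted edges at~$v$ are those of~$D_Q$.
Hence $F$ is $(r-2)$-regular.
\end{proof}

For even~$k$, put $s=r-k$ and $h=(s+3)/2$. Then $s$ is odd and $h$ is an integer.
Condition~(\ref{cond-main}) says that $(s+5)^2\ge4(r+4)$, which is equivalent to
\begin{equation}\label{cond-h}
k\le h^2.
\end{equation}

\begin{lem}\label{lem-even}
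Let $k$ be even, $2\le k<r$ and $(r,k)\ne(5,4)$.
Then every $r$-regular pseudograph contains a $k$-regular subgraph
if and only if~(\ref{cond-h}) holds.
\end{lem}

\begin{proof}
Suppose that $k\le h^2$, and let $G$ be $r$-regular.
If $s=1$, then $k=2$, and any cycle will do.
So let $s\ge3$. Put $(a,b)=(h,h)$ if $h$ is even, and $(a,b)=(h-1,h+1)$ otherwise.
Then $a$ and~$b$ are even, $a+b=s+3$, $b\ge4$ and $a\le s$.
Since $k$ is even, we also have $k\le ab$.

Choose a minimal nonempty set $W\subseteq V(G)$ with $\partial_G(W)\le b-1$,
and put $H=G[W]$. Then $\df(H)\le b-1$.
Suppose that $H$ has no $k$-factor, and apply Lemma~\ref{lem-cuts}.
Each $\partial_H(C_i)=\partial_G(C_i)$ is odd, and is at least~$b$ by the minimality of~$W$.
So it is at least $b+1$. Moreover,
\[
m\ge sj+3-b=a+s(j-1)\ge aj.
\]
Thus $kj-2\ge mb\ge abj\ge kj$, a contradiction.
So $H$ has a $k$-factor, which is a $k$-regular subgraph of~$G$.

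Conversely, suppose that $k>h^2$.
For $c=s+2,\,s,\,\ldots,\,3,\,1$ we construct a $k$-free pseudograph~$P_c$
in which one vertex, the {\em root}, has degree $r-c$ and all others have degree~$r$.
Let $P_{s+2}$ be a single vertex with $(k-2)/2$ loops.
Given~$P_{c+2}$, put $a=s+2-c$ and $b=c+1$.
These are positive even integers with sum~$2h$.
So $ab\le h^2<k$, and by parity $ab\le k-2$.
Take $a$ copies of~$P_{c+2}$, join each of their roots to a new root~$v$ by $b+1$ parallel edges,
and add $(k-2-ab)/2$ loops at~$v$.
The old roots now have degree~$r$, and $v$ has degree
\[
a(b+1)+k-2-ab=k+s-c=r-c.
\]
By Lemma~\ref{lem-count}(i), a $k$-regular subgraph contains at most $b$ edges from~$v$ to each copy.
Its degree at~$v$ would therefore be at most $k-2$, so it avoids~$v$.
As the copies are $k$-free, so is the new pseudograph~$P_c$.

Join the roots of two copies of~$P_1$ by an edge.
The result is $r$-regular, and it is $k$-free by Lemma~\ref{lem-count}(i).
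\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The sufficiency follows from Lemmas~\ref{lem-odd} and~\ref{lem-even}.
For the necessity, let $k$ be even and suppose that~(\ref{cond-main}) fails.
Then $k>h^2\ge4$, so $r\ge7$, and Lemma~\ref{lem-even} provides a $k$-free $r$-regular pseudograph.
With $p=s+1$, we have
\[
p^2<4h^2<4k<4r.
\]
Since $r\ge10^6$ or $p^2\le r$, condition~(\ref{cond-range}) holds.
Theorem~\ref{thm-transfer} now gives a $k$-free $r$-regular simple graph.
\end{proof}

The pair $(5,4)$ must be excluded from Theorem~\ref{thm-main},
since it satisfies~(\ref{cond-main}) with equality
and yet has the counterexample of Theorem~\ref{thm-five}.
Together with Theorem~\ref{thm-Petersen} and Lemma~\ref{lem-even},
this shows that $5$ is the only degree $r\ge4$ in which a regular simple graph can be $4$-free.

Two parts of Problem~\ref{prb-general} are not settled here.
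For odd~$r$, there remain the finitely many pairs with $r<10^6$, $k$ even and
\[
r+5-2\sqrt{r+4}<k<r+1-\sqrt r,
\]
the smallest of which is $(13,10)$. We have not tried to optimize the constant~$10^6$.
For even~$r$ and odd~$k$, a single vertex with $r/2$ loops is $k$-free,
so Theorem~\ref{thm-transfer} yields simple counterexamples throughout its range.
We do not determine the threshold in that case.

\end{document}
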